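\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\schwar}{\mathcal{S}}
\newcommand{\con}{\mathscr{C}_{\beta}}
\newcommand{\eps}{\epsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sech}{sech}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title[A sharp remainder term for KdV multisolitons]{A sharp remainder term in the variational characterization of KdV multisolitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laurens proved that the $n$-solitons with amplitudes $\beta_1>\dots>\beta_n$ are the only minimizers of the $(n+1)$st conserved quantity of KdV among the functions that share their first $n$ conserved quantities. We strengthen this theorem in two ways.

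First, the excess over the minimum controls the squared $H^n$ distance to the minimizers, with constant $c_n(\beta_1\cdots\beta_n)^2\eta^n$, where $\eta$ is the smallest relative gap between amplitudes. For the distance to the set of all $n$-solitons, the factor $\eta^n$ can be dropped. No smallness is assumed, and both factors are optimal.

Second, the variational problem has no other critical points: every real $H^n$ solution of its Euler--Lagrange equation is a multisoliton. This answers a question of Albert and Nguyen.
\end{abstract}

\maketitle

\section{Introduction}

Long waves in shallow water are described by the Korteweg--de Vries (KdV) equation
\[
\tfrac{d}{dt}u=-u'''+6uu' .
\]
Its solitary waves $-2\beta^2\sech^2[\beta(x-4\beta^2t-x_0)]$ survive collisions with one another, and the profiles that occur during these collisions are known explicitly~\cite{KM}.

\begin{dfn}[Multisolitons]\label{d:sol}
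The \emph{multisoliton of degree $N$} with amplitudes $\beta_1>\dots>\beta_N>0$ and positions $c\in\R^N$ is
\[
Q_{\beta,c}=-2(\log\det A)'',\qquad A_{jk}(x)=\delta_{jk}+\tfrac{1}{\beta_j+\beta_k}e^{-\beta_j(x-c_j)-\beta_k(x-c_k)} .
\]
We put $\Q_\beta=\{Q_{\beta,c}:c\in\R^N\}$. The set of all multisolitons of degree at most $N$, including the zero function, is denoted $\Q_{\le N}$.
\end{dfn}

KdV has infinitely many conserved quantities with polynomial densities~\cite{MGK}. They begin with
\[
E_1(u)=\int\tfrac12u^2\,dx,\qquad E_2(u)=\int\big[\tfrac12(u')^2+u^3\big]dx ,
\]
and the trace formula~\eqref{e:trace} below determines all of them. Multisolitons arise in the following problem.

\begin{prob}\label{p:prob}
Given $n\ge1$ and $e_1,\dots,e_n\in\R$, find the least value of $E_{n+1}(u)$ among the real $u\in H^n(\R)$ with $E_j(u)=e_j$ for $1\le j\le n$.
\end{prob}

The case $n=1$ underlies the work of Benjamin~\cite{Be} and Bona~\cite{Bo} on the stability of solitons. For general $n$, Maddocks and Sachs~\cite{MS} showed that $n$-solitons are local minimizers. That they are the only global minimizers for their own constraints was proved by Albert and Nguyen~\cite{AN2} for $n=2$, and by Laurens~\cite[Th.~1.3]{La} for all $n$. Laurens also showed, by concentration compactness, that minimizing sequences approach the minimizers. Killip and Vi\c{s}an~\cite{KV} gave a different variational characterization, adapted to $H^{-1}$.

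These results do not say by how much $E_{n+1}$ exceeds its minimum at a given distance from the minimizers. Nor do they say what happens when amplitudes collide or live on different scales. Our main theorem answers both questions.

To state it, fix $\beta_1>\dots>\beta_n>\beta_{n+1}:=0$. Let $\con$ be the set of $u\in H^n(\R)$ with $E_j(u)=E_j(Q_{\beta,c})$ for $j\le n$; these values do not depend on $c$. Put
\[
\delta(u)=E_{n+1}(u)-E_{n+1}(Q_{\beta,c}),\qquad \Pi=(\beta_1\cdots\beta_n)^2,\qquad \eta=\min_{1\le j\le n}\Big(1-\frac{\beta_{j+1}}{\beta_j}\Big).
\]
We write $\|\cdot\|$ for the $L^2$ norm and $d$ for the $L^2$ distance. The scaled $H^n$ distance to a set $X$ is defined by
\[
d_n(u,X)^2=\inf_{q\in X}\Big(\|u-q\|^2+\beta_1^{-2n}\|(u-q)^{(n)}\|^2\Big).
\]

\begin{thm}[Remainder term]\label{t:main}
For each $n\ge1$ there is a constant $C_n$ such that, for all $\beta_1>\dots>\beta_n>0$ and all $u\in\con$,
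\[
C_n^{-1}\,\Pi\,\Big[d_n(u,\Q_{\le n})^2+\eta^n\,d_n(u,\Q_\beta)^2\Big]\le\delta(u)\le C_n\,\beta_1^{2n}\,d_n(u,\Q_{\le n})^2 .
\]
\end{thm}

The set $\Q_\beta$ is closed, so $\delta(u)\ge0$ with equality only on $\Q_\beta$. If the constraints come from a multisoliton of degree $N<n$, the theorem with $N$ in place of $n$ shows that the constraint set is just $\Q_\beta$. Thus Theorem~\ref{t:main} contains \cite[Th.~1.3]{La}, which our proof does not use.

When the amplitudes are comparable, $\delta(u)$ is equivalent to the squared distance from $\Q_{\le n}$, however close together the amplitudes are. One might hope for the same uniformity for the distance from $\Q_\beta$. This is false, and $\eta^n$ is the exact loss.

\begin{thm}[Optimality]\label{t:sharp}
\textup{(i)} For every $n\ge1$ and every $\beta$,
\[
\inf_{u\in\con\smallsetminus\Q_{\le n}}\frac{\delta(u)}{d(u,\Q_{\le n})^2}\le2^{2n-1}\,\Pi .
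\]

\textup{(ii)} Let $n\ge2$. There is $C=C(n)$ such that every sufficiently small $\eta>0$ is the gap of some $\beta$ for which some $u\in\con$ satisfies
\[
\delta(u)\le C\,\Pi\,\eta^n\|u\|^2\qquad\text{and}\qquad d(u,\Q_\beta)\ge C^{-1}\|u\| .
\]
\end{thm}

For example, when $n=2$ the best constant in $\delta(u)\ge c\,d_2(u,\Q_\beta)^2$ is comparable to $\beta_2^2(\beta_1-\beta_2)^2$ for all $\beta$. When $n\ge3$, the factor $\eta^n$ is the best possible function of $\eta$, but we do not claim that it is optimal for each individual $\beta$. We make no attempt to optimize $C_n$.

Our last result extends uniqueness from minimizers to critical points. For a real polynomial $p(\lambda)=\sum p_j\lambda^j$, define
\[
\Lambda_p=\sum_j4^{-j-1}p_jE_{j+1}.
\]
The Euler--Lagrange equations of Problem~\ref{p:prob} are $\nabla\Lambda_p(u)=0$ with $p$ monic of degree $n$. Albert and Nguyen~\cite{AN1} asked whether all finite-energy solutions are multisolitons, and proved this for $n=2$. The case $n\ge3$ is listed as open in~\cite{La}.

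\begin{thm}[Critical points]\label{t:crit}
Let $p$ be any real monic polynomial of degree $n\ge1$. A real $u\in H^n(\R)$ solves $\nabla\Lambda_p(u)=0$ if and only if it is a multisoliton and $p(-\kappa^2)=0$ for each of its amplitudes $\kappa$.
\end{thm}

Hence $\nabla E_1,\dots,\nabla E_{n+1}$ are linearly dependent exactly on $\Q_{\le n}$. Whatever the constraints, every critical point of Problem~\ref{p:prob} is therefore a global minimizer.

The plan of the paper is as follows. Section~\ref{s:prelim} collects the trace formulas and the Darboux transformation. In Section~\ref{s:mom} we show that $\delta(u)$ controls the spectral data of $u$. The starting point is a count of sign changes, in the spirit of the argument of Steinig~\cite{St} used in~\cite{La}. Section~\ref{s:crit} proves Theorem~\ref{t:crit}.

Sections~\ref{s:family} and~\ref{s:min} convert spectral information into $L^2$ distances from $\Q_{\le n}$ and $\Q_\beta$. The first conversion is a stability estimate for a finite-rank Lieb--Thirring inequality. Stability for one eigenvalue is due to Carlen, Frank and Lieb~\cite{CFL}, and the qualitative statement for any rank to Frank, Gontier and Lewin~\cite{FGL}. Estimates that are uniform through eigenvalue collisions were obtained for NLS and mKdV by Koch and Tataru~\cite{KT}, for spectral parameters in a compact set. Theorems~\ref{t:main} and~\ref{t:sharp} are proved in Sections~\ref{s:main} and~\ref{s:sharp}.

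\section{Preliminaries}\label{s:prelim}

Potentials are real unless stated otherwise, and $\schwar$ is the Schwartz class. Implicit constants depend only on $n$ (or $N$) unless indicated. We freely use the scaling $u\mapsto\ell^2u(\ell\,\cdot)$, which multiplies amplitudes by $\ell$.

For $u\in L^2$, let $-\kappa_1(u)^2<-\kappa_2(u)^2<\cdots$ be the negative eigenvalues of $H_u=-\partial^2+u$, and let $\psi_j$ be the normalized eigenfunctions. We set $\kappa_j(u)=0$ when there are fewer than $j$ eigenvalues. For a multisoliton the $\kappa_j$ are the amplitudes. By the min-max principle, each $\kappa_j^2$ is Lipschitz on bounded subsets of $L^2$.

The following facts are classical. See \cite{MGK} and \cite[\S2]{La} for (i), \cite[Ch.~1]{GH} for (ii), \cite{MS} for (iii), and \cite{ZF} for (iv).

\begin{prop}[Conserved quantities]\label{p:en}
\textup{(i)} The density of $E_{n+1}$ is $\frac12(u^{(n)})^2$ plus a combination of monomials $u^{(\alpha_1)}\cdots u^{(\alpha_r)}$ with $r\ge3$, $\alpha_i\le n-1$ and $\sum\alpha_i=2n+4-2r$. Bounds on $E_1,\dots,E_{n+1}$ imply a bound in $H^n$.

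\textup{(ii)} With $K_0=\frac12$ and $K_j=\nabla E_j(u)$, one has $K_{j+1}'=(-\partial^3+4u\partial+2u')K_j$.

\textup{(iii)} If $Q\in\Q_\kappa$, then $\nabla\Lambda_p(Q)=0$ for $p=\prod(\lambda+\kappa_j^2)$, and hence by \textup{(ii)} for every multiple of this polynomial.

\textup{(iv)} For $u\in\schwar$ with transmission coefficient $T$, and every polynomial $p$,
\begin{equation}\label{e:trace}
\Lambda_p(u)=\int_{[0,\infty)}p\,d\mu+\sum_j\int_0^{\kappa_j(u)}2s^2p(-s^2)\,ds,
\end{equation}
where $d\mu=-\frac1\pi\sqrt\lambda\log|T(\sqrt\lambda)|\,d\lambda\ge0$.
\end{prop}

In particular, subsets of $\Q_{\le N}$ that are bounded in $L^2$ are bounded in every $H^s$.

\begin{lem}\label{l:trace}
Let $u\in H^n$ with $n\ge1$. There is a measure $\mu\ge0$ on $[0,\infty)$ such that \eqref{e:trace} holds when $\deg p<n$, and holds with $\ge$ when $p$ is monic of degree $n$.
\end{lem}

\begin{proof}
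Take $u_k\in\schwar$ converging to $u$ in $H^n$. For $u_k$, the right side of \eqref{e:trace} is $\int p\,d\rho_k$ for a positive measure $\rho_k$ on a fixed half-line $[-C,\infty)$. Its density for $\lambda<0$ is $|\lambda|^{1/2}\#\{j:\kappa_j(u_k)^2>|\lambda|\}$. The moments of order at most $n$ are bounded, so a subsequence converges weakly to some $\rho$. The moments of order less than $n$ converge, and the $n$th is lower semicontinuous. Convergence of the eigenvalues identifies $\rho$ on $(-\infty,0)$. Let $\mu$ be the restriction of $\rho$ to $[0,\infty)$.
\end{proof}

If $u\in\schwar$ has a negative eigenvalue and $w=\psi_1'/\psi_1$, then
\begin{equation}\label{e:miura}
u=w'+w^2-\kappa_1^2,\qquad\text{and we set}\qquad u_{[1]}=-w'+w^2-\kappa_1^2 .
\end{equation}
Let $u_{[m]}$ be the $m$th iterate of this map. We recall its properties from \cite{Cr} and \cite[\S3]{DT}.

\begin{prop}[Darboux transformation]\label{p:darb}
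The map $u\mapsto u_{[1]}$ preserves $\schwar$ and $|T|$, removes the lowest eigenvalue, and keeps the others.

Conversely, let $v\in\schwar$ and $\kappa_1>\dots>\kappa_m>\kappa_1(v)$. Call $u\in\schwar$ a \emph{lift} of $v$ if $\kappa_j(u)=\kappa_j$ for $j\le m$ and $u_{[m]}=v$. The lifts of $v$ are exactly the functions
\begin{equation}\label{e:crum}
u=v-2\big(\log|W(\phi_1,\dots,\phi_m)|\big)'',\qquad\phi_j=f_j^-+(-1)^{m-j}f_j^+ .
\end{equation}
Here $f_j^\pm$ is any positive solution of $H_vf=-\kappa_j^2f$ that decays at $\pm\infty$, and the Wronskian $W$ never vanishes. The lifts of $0$ form the set $\Q_\kappa$.
\end{prop}

Define the Lieb--Thirring deficit
\[
D_N(u)=\|u\|^2-\tfrac{16}3\sum_{j\le N}\kappa_j(u)^3 .
\]
By \eqref{e:trace} with $p=1$ and by continuity, $D_N\ge0$ on $L^2$. Moreover, $D_N(u)=\|u_{[N]}\|^2$ whenever $u_{[N]}$ is defined.

\begin{lem}\label{l:lip}
The function $\sqrt{D_N}$ is $1$-Lipschitz on $L^2$. In particular, $D_N(u)\le d(u,\Q_{\le N})^2$.
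\end{lem}

\begin{proof}
By Ky Fan's principle, $\sum_{j\le N}\kappa_j(u)^3$ is the supremum of
\[
\sum_{j\le N}\big(-\tfrac32t_j\langle\phi_j,H_u\phi_j\rangle-\tfrac12t_j^3\big)
\]
over $t_1\ge\dots\ge t_N\ge0$ and orthonormal $\phi_j\in H^1$. So it is convex in $u$, and being continuous it has subgradients. Thus for each $u$ there is $r\in L^2$ with
\[
D_N(u+h)\le D_N(u)+2\langle r,h\rangle+\|h\|^2\qquad\text{for all }h .
\]
Taking $h=-r$ gives $\|r\|^2\le D_N(u)$, and the claim follows.
\end{proof}

\section{The constraints and the spectrum}\label{s:mom}

In this section we fix $u\in\con$, write $\kappa_j=\kappa_j(u)$, and estimate the spectral data of $u$ in terms of $\delta(u)$. The displacement of the $j$th eigenvalue is measured by
\begin{equation}\label{e:theta}
\theta_j=\min\Big\{1,\frac{|\kappa_j-\beta_j|}{\eta\beta_j}\Big\}.
\end{equation}

\begin{prop}\label{p:mom}
We have $\kappa_j\lesssim\beta_j$ for $j\le n$, and the following hold.

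\textup{(a)} $\Pi\,D_n(u)\lesssim\delta(u)$.

\textup{(b)} $\Pi\,\eta^n\beta_j^3\theta_j\lesssim\delta(u)$ for $j\le n$. There is $b_*=b_*(n)\in(0,1)$ such that $\eta^n$ may be replaced by $\eta^{n-1}$ when $\beta_n<b_*\beta_1$.

\textup{(c)} Let $\beta_1=1$, and let $p$ be monic of degree $n$ with coefficients $O(1)$. Then for $0<\eps\le1$,
\[
\Big|\sum_{j\le n}\int_{\kappa_j}^{\beta_j}2s^2p(-s^2)\,ds\Big|\lesssim\eps^{1-n}D_n(u)+\eps\,\delta(u).
\]
\end{prop}

\begin{proof}
With $\mu$ from Lemma~\ref{l:trace}, put
\[
\nu(p)=\int p\,d\mu+\sum_{l>n}\int_0^{\kappa_l}2s^2p(-s^2)\,ds ,
\]
so that $\nu(1)=D_n(u)/8$. Subtracting the trace formula for $Q_{\beta,c}$ gives
\begin{equation}\label{e:con}
\nu(p)+\sum_{j\le n}\int_{\beta_j}^{\kappa_j}2s^2p(-s^2)\,ds\
\begin{cases}=0,&\deg p<n,\\ \le4^{-n-1}\delta(u),&p\text{ monic of degree }n.\end{cases}
\end{equation}
For $j\le n$, let $I_j=[m_j,M_j]$ be the interval with endpoints $\kappa_j$ and $\beta_j$, and let $\varepsilon_j=\operatorname{sgn}(\kappa_j-\beta_j)$. Put also $I_{n+1}=[0,\kappa_{n+1}]$ and $\varepsilon_{n+1}=1$.

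\emph{Step 1: interlacing.} If $i<j$ and $\varepsilon_i\varepsilon_j=-1$, then $I_i$ lies to the right of $I_j$, because $\beta_i>\beta_j$ and $\kappa_i\ge\kappa_j$.

Suppose that the nonzero terms of $\varepsilon_1,\dots,\varepsilon_{n+1}$ change sign fewer than $n$ times. Between each two consecutive runs of equal signs, pick a point $r$ separating the corresponding intervals. Let $p$ be the product of the factors $\lambda+r^2$. Then $\deg p<n$, and every term on the left of \eqref{e:con} is nonnegative. Hence $\kappa_j=\beta_j$ for all $j\le n$. Taking $p=1$ gives $\nu=0$, so $\delta(u)\ge0$ and all the claims are trivial.

We may therefore assume that there are $n$ sign changes. Then
\[
\varepsilon_j=(-1)^{n+1-j},\qquad m_j\ge M_{j+1}\ \ (j<n),\qquad I_n=[\kappa_n,\beta_n].
\]

Below, $q=\prod_{i<n}(\lambda+r_i^2)$ with all $r_i\ge\beta_n$, and $|q|$ stands for $|q(-s^2)|$. For $l>n$ and $s\le\kappa_l$ we have $q(-s^2)\ge q(0)(1-s^2/\kappa_l^2)^{n-1}$. Therefore
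\begin{equation}\label{e:nuq}
\nu(q)\gtrsim q(0)\nu(1).
\end{equation}
We also use that polynomials $g$ of bounded degree satisfy
\begin{equation}\label{e:norms}
\sup_{[0,M]}|g|\lesssim M^{-1}\int_{M/2}^M|g| .
\end{equation}

\emph{Step 2: rough bounds.} Taking $r_i=M_i$ in \eqref{e:con} gives
\[
\nu(q)+\sum_{j<n}\int_{I_j}2s^2|q|\,ds=\int_{I_n}2s^2|q|\,ds\le q(0)\beta_n^3 .
\]
If $j<n$ and $m_j\le M_j/2$, the $j$th integral is $\gtrsim q(0)M_j^3$ by \eqref{e:norms}, so $M_j\lesssim\beta_n\le m_j$. In every case, then, $\kappa_j\approx\beta_j$ for $j<n$. We also know that $\kappa_n<\beta_n$.

\emph{Step 3: the main inequality.} Now take any $r_i\in[M_{i+1},m_i]$. Then $q(-s^2)$ has sign $-\varepsilon_j$ on $I_j$ for $j\le n$, and \eqref{e:con} gives
\begin{equation}\label{e:bal}
\nu(q)=\sum_{j\le n}\int_{I_j}2s^2|q|\,ds,\qquad
4^{-n-1}\delta(u)\ge\nu(\lambda q)+\sum_{j\le n}\int_{I_j}2s^4|q|\,ds .
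\end{equation}
For $l>n$, the function $q(-s^2)$ is nonincreasing on $[0,\kappa_l]$. Chebyshev's integral inequality gives $\int_0^{\kappa_l}s^4|q|\le\frac35\kappa_l^2\int_0^{\kappa_l}s^2|q|$. Hence $\nu(\lambda q)\ge\int\lambda^nd\mu-\frac35\kappa_n^2\nu(q)$. Since $s\ge\kappa_n$ on $I_1,\dots,I_n$, we obtain
\begin{equation}\label{e:key}
4^{-n-1}\delta(u)\ge\int\lambda^n\,d\mu+\tfrac45\sum_{j\le n}\int_{I_j}s^4|q|\,ds .
\end{equation}

\emph{Step 4: proof of \textup{(a)} and \textup{(c)}.} Take $r_i=m_i\approx\beta_i$. We have $\int_{I_j}s^4|q|\gtrsim\beta_n^2\int_{I_j}s^2|q|$. This is clear if $m_j\ge\beta_n/2$; otherwise $j=n$, and it follows from \eqref{e:norms}. Now \eqref{e:key}, \eqref{e:bal} and \eqref{e:nuq} give $\delta(u)\gtrsim\beta_n^2q(0)\nu(1)$, which is (a).

For (c), write $p=\lambda q+g$ with $\deg g<n$. By \eqref{e:bal} and \eqref{e:con}, the sum in (c) is
\[
\lesssim\nu(q)+|\nu(g)|\lesssim\nu(1)+\int\lambda^{n-1}d\mu .
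\]
It remains to use $\lambda^{n-1}\le\eps^{1-n}+\eps\lambda^n$ and \eqref{e:key}.

\emph{Step 5: proof of \textup{(b)}.} Call $j$ \emph{good} if $\operatorname{dist}(\beta_j,I_i)\ge\frac12|\beta_i-\beta_j|$ for the neighbors $i=j\pm1$ in $\{1,\dots,n\}$. For good $j$, take as $r_1,\dots,r_{n-1}$ the numbers $\varrho_i=m_i$ for $i<j$ and $\varrho_i=M_i$ for $j<i\le n$. They satisfy $\varrho_i\approx\beta_i$ and $|\varrho_i-\beta_j|\ge\eta\beta_j/2$.

The part of $I_j$ within $\eta\beta_j/4$ of $\beta_j$ has length at least $\eta\beta_j\theta_j/4$. On it, $|\varrho_i^2-s^2|\gtrsim\eta\varrho_i^2$. So \eqref{e:key} gives
\[
\delta(u)\gtrsim\eta\beta_j\theta_j\cdot\beta_j^4\cdot\eta^{n-1}\prod_{i\ne j}\beta_i^2=\Pi\,\eta^n\beta_j^3\theta_j .
\]
If $\beta_n/\beta_1$ is small enough, some $\varrho_i$ lies outside $[\beta_j/2,2\beta_j]$. For this $i$ we have $|\varrho_i^2-s^2|\gtrsim\varrho_i^2$, which saves one power of $\eta$.

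If $j$ is not good, then for some $i=j\pm1$ the interval $I_i$ covers more than half of the segment from $\beta_i$ to $\beta_j$. Thus $\theta_i\ge\frac12$ and $\beta_i\approx M_i\ge\beta_j/2$. The index $i$ is good. Indeed, $I_j$ does not overlap $I_i$, and by the alternation of signs the other neighboring interval extends away from $\beta_i$. The estimate for $i$ therefore implies the one for $j$.
\end{proof}

\section{Critical points}\label{s:crit}

In this section we prove Theorem~\ref{t:crit}. The polynomial $F$ below is standard in finite-gap theory; see~\cite[Ch.~1]{GH}. Albert and Nguyen~\cite{AN1} integrate the equation and then search for singularities. We instead use the self-adjointness of $H_u$ to discard the unwanted roots of $p$.

\begin{proof}[Proof of Theorem~\ref{t:crit}]
One implication is Proposition~\ref{p:en}(iii). For the other, let $u\in H^n$ solve $\nabla\Lambda_p(u)=0$. By Proposition~\ref{p:en}(i), $u^{(2n)}$ is a sum of derivatives of order at most $n-1$ of monomials in $u,\dots,u^{(n-1)}$. Hence $u\in H^{n+k}$ implies $u\in H^{n+k+2}$. So $u$ is smooth, and it vanishes at infinity together with all its derivatives.

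Put
\[
F(x,\lambda)=2\sum_{0\le i\le j\le n}p_j4^{-i}K_i(x)\lambda^{j-i}=p(\lambda)+\tfrac12u(x)\lambda^{n-1}+O(\lambda^{n-2}).
\]
Then $F(x,\lambda)\to p(\lambda)$ as $|x|\to\infty$. The recursion in Proposition~\ref{p:en}(ii) telescopes to
\[
-F'''+4(u-\lambda)F'+2u'F=8(\nabla\Lambda_p(u))'=0 .
\]

Let $\lambda=-z^2$ with $z>0$ large, and let $f^\pm$ be the solutions of $H_uf=\lambda f$ that decay at $\pm\infty$. The solutions of the third-order equation are spanned by $(f^+)^2$, $f^+f^-$ and $(f^-)^2$. The bounded ones are therefore multiples of the diagonal Green's function $g(x,\lambda)$, which tends to $1/(2z)$ as $|x|\to\infty$. Consequently,
\[
2\sqrt{-\lambda}\;g(x,\lambda)=F(x,\lambda)/p(\lambda).
\]
By analytic continuation this holds on the whole resolvent set.

The function $g(x,\cdot)$ is the Stieltjes transform of a positive measure. So for every real $\lambda_0$, the quantity $i\eps\,g(x,\lambda_0+i\eps)$ has a finite real limit as $\eps\downarrow0$. A pole of the real rational function $F/p$ at $0$ would make this limit infinite. A pole at $\lambda_0>0$ would make it infinite, or nonzero and imaginary. Thus the poles of $F/p$ lie at negative eigenvalues.

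Conversely, each negative eigenvalue is a pole for some $x$, and hence a root of $p$. So there are $N\le n$ of them, and computing residues gives
\begin{equation}\label{e:diag}
2\sqrt{-\lambda}\;g(x,\lambda)=\frac{F(x,\lambda)}{p(\lambda)}=1-\sum_{j\le N}\frac{2\kappa_j\psi_j(x)^2}{\lambda+\kappa_j^2}.
\end{equation}
The coefficient of $1/\lambda$ at infinity yields
\begin{equation}\label{e:sq}
u=-4\sum_{j\le N}\kappa_j\psi_j^2 .
\end{equation}
The eigenfunctions decay exponentially with all derivatives, so $u\in\schwar$.

Differentiating the eigenvalues under scaling gives $\int(2u+xu')\psi_j^2\,dx=-2\kappa_j^2$. Pairing \eqref{e:sq} with $2u+xu'$, we find $\frac32\|u\|^2=8\sum\kappa_j^3$. This says that $\|u_{[N]}\|^2=D_N(u)=0$, so $u\in\Q_\kappa$ by Proposition~\ref{p:darb}.
\end{proof}

\begin{cor}\label{c:closed}
The set $\Q_{\le N}$ is weakly sequentially closed in $L^2$. Hence every $u\in L^2$ has a nearest point in it, and each $\Q_\beta$ is closed.
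\end{cor}

\begin{proof}
A weakly convergent sequence $Q_k\in\Q_{\le N}$ is bounded in every $H^s$, so it converges in $C^\infty_{\mathrm{loc}}$. Each $Q_k$ solves $\nabla\Lambda_p=0$ with $p=\prod_{j\le N}(\lambda+\kappa_j(Q_k)^2)$, and these polynomials converge along a subsequence. Apply Theorem~\ref{t:crit} to the limit. The last claim follows from the continuity of the $\kappa_j$.
\end{proof}

\section{Distance to the multisolitons}\label{s:family}

The aim of this section is a converse to Lemma~\ref{l:lip}.

\begin{prop}\label{p:family}
For all $u\in L^2$ we have $d(u,\Q_{\le N})^2\lesssim_ND_N(u)$.
\end{prop}

As in the method of Bianchi and Egnell~\cite{BE}, we expand about a nearest optimizer. The difficulty is to make every constant independent of that optimizer.

Fix $Q\in\Q_\kappa$ of degree $N$, and put $P(\lambda)=\prod(\lambda+\kappa_j^2)$. Let $w_j$ be the function $w$ of \eqref{e:miura} for $Q_{[j-1]}$, so that $w_j\to\mp\kappa_j$ at $\pm\infty$. Then
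\[
f(x,z)=(\partial+w_1)\cdots(\partial+w_N)e^{zx}=:\chi(x,z)e^{zx}
\]
solves $H_Qf=-z^2f$. Here $\chi$ is a real monic polynomial in $z$, which we write as
\[
\chi(x,z)=\sum_{l=0}^N\kappa_1\cdots\kappa_l\,\alpha_l(x)z^{N-l}.
\]
For $\operatorname{Re}z>0$, the resolvent $G(z)=(H_Q+z^2)^{-1}$ has the symmetric kernel
\begin{equation}\label{e:green}
G(x,y;z)=\frac{f(x,z)f(y,-z)}{2zP(-z^2)},\qquad x\le y .
\end{equation}

\begin{lem}\label{l:chi}
We have $|\chi(x,z)|\le\prod(|z|+\kappa_j)$. If $\kappa_1\le1$, then $\|\alpha_l\|_{L^\infty}+\|\alpha_l'\|_{H^1}\lesssim1$.
\end{lem}

\begin{proof}
By \eqref{e:green}, the rational function $\chi(x,z)\chi(x,-z)/P(-z^2)$ equals the right side of \eqref{e:diag} at $\lambda=-z^2$. Hence $|\chi(x,ik)|^2\le P(k^2)$ for real $k$. The maximum principle, applied to $\chi/\prod(z\pm\kappa_j)$ in the half-plane $\pm\operatorname{Re}z\ge0$, gives the first claim. We have $\alpha_0=1$, and for $l\ge1$ Cauchy's estimate on $|z|=\kappa_l$ gives $|\alpha_l|\le2^N$.

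Next, $\chi''+2z\chi'=Q\chi$, and $\int|Q|=4\sum\kappa_j$ by \eqref{e:sq}. For real $z\in[0,\kappa_l]$ it follows that
\[
\|\chi'(\cdot,z)\|^2=z\big[\chi^2\big]_{-\infty}^{\infty}-\int Q\chi^2\,dx\lesssim\big(\kappa_1\cdots\kappa_l\,\kappa_l^{N-l}\big)^2 .
\]
Lagrange interpolation on $[0,\kappa_l]$ gives $\|\alpha_l'\|\lesssim1$. Finally, the equation for $\chi$ gives $\alpha_l''=Q\alpha_l-2\kappa_{l+1}\alpha_{l+1}'$, where the last term is absent for $l=N$.
\end{proof}

Let $\LL$ be the differential operator of order $2N$ with $\LL e^{2zx}=f(x,z)^2$, and put
\[
S=\LL\,P(-\partial^2/4)^{-1}.
\]
Then $S$ is a finite sum of operators of the form $\alpha_l\alpha_{l'}$ times a Fourier multiplier of modulus at most $1$. If $\kappa_1\le1$, Lemma~\ref{l:chi} shows that $S$ has norm $O(1)$ on $L^2$ and on $H^1$. Together with Bernstein's inequality, it also gives
\begin{equation}\label{e:low}
\|Sg\|_{L^\infty}+\|(Sg)'\|_{H^1}\lesssim\sqrt\eps\,\|g\|\qquad\text{if }\operatorname{supp}\widehat g\subset[-\eps,\eps],\ \eps\le1 .
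\end{equation}

\begin{lem}\label{l:below}
For all $g\in L^2$ we have $\|Sg\|\gtrsim_N\|g\|$.
\end{lem}

\begin{proof}
We first show that $S^*\partial S=\partial$. This is a form of the classical orthogonality of squared eigenfunctions; cf.~\cite{Sa}. With $f_k=f(\cdot,ik)$, we have
\[
(k^2-l^2)\big[f_k^2(f_l^2)'-(f_k^2)'f_l^2\big]=\big(W(f_k,f_l)^2\big)' .
\]
Integrate this against Schwartz functions of $k$ and of $l$, and then over $x$. The right side contributes zero, and we find that $\LL^*\partial\LL$ commutes with $\partial^2$. A differential operator with this property has constant coefficients, as one sees from its highest nonconstant coefficient. Letting $x\to\infty$ gives $\LL^*\partial\LL=\partial P(-\partial^2/4)^2$, as required.

We now induct on $N$; for $N=0$, $S$ is the identity. Scale so that $\kappa_1=1$, and let $\wt f$ and $\wt S$ correspond to $Q_{[1]}$. From $f=\wt f'+w_1\wt f$ and \eqref{e:miura},
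\[
f^2=(1-z^2)\wt f^2+\tfrac12(\wt f^2)''+(w_1\wt f^2)' .
\]
In terms of operators, this reads
\[
S-\wt S=\partial\big(\tfrac12\partial+w_1\big)\wt S\,(1-\partial^2/4)^{-1}.
\]
We have $|w_1|\lesssim1$, since $w_1$ is the difference of the subleading coefficients of $\chi$ and $\wt\chi$. Also $2\|w_1'\|=\|Q-Q_{[1]}\|\lesssim1$.

Split $g=g_{\mathrm{lo}}+g_{\mathrm{hi}}$ sharply at frequency $\eps$. By \eqref{e:low} for $\wt S$, we have $\|(S-\wt S)g_{\mathrm{lo}}\|\lesssim\sqrt\eps\|g_{\mathrm{lo}}\|$. For $\eps=\eps(N)$ small, the inductive hypothesis then gives
\[
\|g_{\mathrm{lo}}\|\lesssim\|Sg_{\mathrm{lo}}\|\lesssim\|Sg\|+\|g_{\mathrm{hi}}\| .
\]
On the other hand,
\[
\|g_{\mathrm{hi}}\|^2=\langle Sg,\partial S\partial^{-1}g_{\mathrm{hi}}\rangle\lesssim\eps^{-1}\|Sg\|\,\|g_{\mathrm{hi}}\| .
\]
The two bounds prove the lemma.
\end{proof}

\begin{lem}\label{l:taylor}
If $\kappa_N^{-3/2}\|h\|$ is small enough in terms of $N$, then
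\[
D_N(Q+h)=\|S^*h\|^2+O\big(\kappa_N^{-3/2}\|h\|^3\big).
\]
Moreover, $\ker S^*$ is spanned by the functions $\partial_{\kappa_j}Q$ and $\partial_{c_j}Q$.
\end{lem}

\begin{proof}
Let $\Gamma$ be the boundary of $\{\kappa_N/2<|z|<2\kappa_1,\ |\arg z|<\pi/4\}$. On $\Gamma$ we have $|z\pm\kappa_j|\gtrsim|z|+\kappa_j$. So \eqref{e:green} and Lemma~\ref{l:chi} give
\[
|G(x,y;z)|\lesssim|z|^{-1}e^{-|z||x-y|/2},\qquad\|hG(z)\|_{\mathrm{HS}}\lesssim|z|^{-3/2}\|h\| .
\]
In particular, no $\kappa_j(Q+th)$ crosses $\Gamma$ for $0\le t\le1$. Therefore
\[
\sum_{j\le N}\kappa_j(Q+h)^3=\tr\frac1{2\pi i}\oint_\Gamma2z^4\sum_{m\ge0}(-1)^mG(hG)^m\,dz .
\]

The terms $m=0,1$ have finite rank after integration, and are constant and linear in $h$. For $m\ge2$, use $\partial_zG=-2zG^2$ and integrate by parts. The $m$th term becomes
\[
\frac{3(-1)^m}{2\pi i\,m}\oint_\Gamma z^2\tr(hG)^m\,dz .
\]
For $m\ge3$ this has modulus at most $\kappa_N^3(C\kappa_N^{-3/2}\|h\|)^m$, which accounts for the error term. The constant and linear parts of $D_N(Q+h)$ vanish because $D_N\ge0=D_N(Q)$. The quadratic part is $\|h\|^2-\frac2{\pi i}\oint_\Gamma I(z)\,dz$, where
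\[
I(z)=P(-z^2)^{-2}\iint_{x<y}h(x)h(y)f(x,z)^2f(y,-z)^2\,dx\,dy .
\]

To evaluate this bounded quadratic form, we may take $h\in C_c^\infty$. Deform $\Gamma$ to the boundary of a large right half-disc. Integrating by parts twice in $y$ gives $I(z)=\|h\|^2/(2z)+O(|z|^{-2})$ for $\operatorname{Re}z\ge0$. So the arc contributes $\frac{\pi i}2\|h\|^2$ in the limit. On the imaginary axis,
\[
I(ik)+I(-ik)=\Big|\int(S^*h)(x)e^{2ikx}\,dx\Big|^2 .
\]
By Plancherel, the axis contributes $-\frac{\pi i}2\|S^*h\|^2$. This proves the expansion.

Since $D_N$ vanishes on $\Q_{\le N}$, the expansion shows that the $2N$ parameter derivatives lie in $\ker S^*$. This kernel consists of solutions of the ordinary differential equation $\LL^*h=0$, so its dimension is at most $2N$.

It remains to check independence. Suppose that a nonzero variation $(\dot\kappa,\dot c)$ gives $\dot Q=0$. The variation of $\log\det A$ is then affine in $x$ and tends to $0$ at $+\infty$, so the variation of $\det A$ vanishes. But the smallest $\kappa_j$ with $(\dot\kappa_j,\dot c_j)\ne0$ contributes a nonzero term $(ax+b)e^{-2\kappa_jx}$, and all other terms decay faster. This is a contradiction.
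\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:family}]
We claim that there are $\eps_0,C_0>0$, depending only on $N$, such that for $\kappa_N(u)>0$,
\begin{equation}\label{e:local}
d(u,\Q_{\le N})\le\eps_0\kappa_N(u)^{3/2}\quad\Longrightarrow\quad d(u,\Q_{\le N})\le C_0\sqrt{D_N(u)} .
\end{equation}
Let $Q$ be a nearest point to $u$, and put $h=u-Q$. By Lemma~\ref{l:lip},
\[
\tfrac4{\sqrt3}\kappa_N(Q)^{3/2}=\sqrt{D_{N-1}(Q)}\ge\sqrt{D_{N-1}(u)}-\|h\|\ge\tfrac4{\sqrt3}\kappa_N(u)^{3/2}-\|h\| .
\]
So $Q$ has degree $N$, and $\kappa_N(Q)\gtrsim\kappa_N(u)$. By minimality and Lemma~\ref{l:taylor}, $h$ is orthogonal to $\ker S^*$. Lemma~\ref{l:below} then gives $\|S^*h\|\gtrsim\|h\|$, and the expansion in Lemma~\ref{l:taylor} proves \eqref{e:local}.

Now we induct on $N$, the case $N=0$ being trivial. By continuity we may take $u\in\schwar$. Put $\eps=\eps_0/(2C_0)$. If $D_N(u)\ge\eps^2\kappa_N(u)^3$, then $D_{N-1}(u)\lesssim D_N(u)$, and the inductive hypothesis suffices.

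Otherwise, write $u$ as a lift of $v=u_{[N]}$. For $0\le t\le1$ we have $\kappa_1(tv)\le\kappa_1(v)<\kappa_N(u)$. So we can define a lift $u_t$ of $tv$ by \eqref{e:crum}, keeping the $\kappa_j$ and the values $f_j^\pm(0)$ fixed. The function $u_t(x)$ is jointly continuous, and $\|u_t\|^2=t^2\|v\|^2+\frac{16}3\sum_{j\le N}\kappa_j^3$. Hence $t\mapsto u_t$ is continuous in $L^2$.

This path joins a multisoliton to $u$, and along it $C_0\sqrt{D_N(u_t)}\le\frac12\eps_0\kappa_N^{3/2}$. By \eqref{e:local} and continuity, $d(u_t,\Q_{\le N})$ never reaches $\eps_0\kappa_N^{3/2}$. So \eqref{e:local} applies to $u_1=u$.
\end{proof}

\section{Distance to the minimizers}\label{s:min}

We turn to multisolitons with prescribed amplitudes, where the gaps matter. Throughout this section $0<\eta\le1$ is a parameter, and $L=\log^2(e/\eta)$. We first treat a group of comparable amplitudes.

\begin{lem}\label{l:lift}
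Given $m\ge1$ and $0<b\le1$, there is $\eps_1(m,b)>0$ with the following property. Let $\kappa\in[b,2]^m$ satisfy $\kappa_j-\kappa_{j+1}\ge b\eta$ for $j<m$, and let $v\in\schwar$ satisfy $\|v\|\le\eps_1$. Then the lifts of $v$ can be parametrized as $U(\kappa,c,v)$, $c\in\R^m$, in such a way that for any two such pairs,
\[
\|U(\kappa,c,v)-U(\wt\kappa,c,\wt v)\|\lesssim_{m,b}L\,\|v-\wt v\|+\eta^{-1}|\kappa-\wt\kappa| .
\]
\end{lem}

\begin{proof}
Constants in this proof depend on $m$ and $b$. Since $D_1(v)\ge0$, we have $\kappa_1(v)<b$ when $\eps_1$ is small.

\emph{Step 1: a formula for the lifts.} Let $|\operatorname{Re}z|>b/2$ and $|z|<3$, and let $v\in L^2$ be small and possibly complex. By contraction, the equation
\[
y'+2zy+y^2=v
\]
has a solution $y(z)\in H^1$ that is holomorphic in $(z,v)$ and has norm $O(\|v\|)$. We may assume that $|y|\le b/2$. The equation shows that $y(z)-y(1)$ is holomorphic with values in $H^2$, again with norm $O(\|v\|)$.

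For real $v\in\schwar$, the functions
\[
e_{j,\pm}(x)=\exp\int_{c_j}^x\big(\pm\kappa_j+y(\pm\kappa_j)\big)
\]
are positive solutions of $H_vf=-\kappa_j^2f$ that decay at $\mp\infty$. Any pair $f_j^-,f_j^+$ in \eqref{e:crum} agrees at some point $c_j$. So, up to constant factors, all lifts are obtained from $\phi_j=e_{j,+}+(-1)^{m-j}e_{j,-}$. This defines $U(\kappa,c,v)$. (These positions $c$ differ from those of Definition~\ref{d:sol}.)

Let $\sigma\in\{\pm1\}^m$ and $z_j=\sigma_j\kappa_j$. In a Wronskian we may replace $\partial^{2l}$ by $(\partial^2-v)^l$, and $\partial^{2l+1}$ by $(\partial-y(1))(\partial^2-v)^l$. This gives
\[
W(e_{1,\sigma_1},\dots,e_{m,\sigma_m})=\det[h_r(z_j)]_{0\le r<m,\,1\le j\le m}\prod_je_{j,\sigma_j},
\]
where $h_{2l}(z)=z^{2l}$ and $h_{2l+1}(z)=z^{2l}(z+y(z)-y(1))$.

Let $\Delta(z)=\prod_{i<j}(z_j-z_i)$. The last determinant is $\Delta(z)$ times a determinant of divided differences, which equals $1$ when $v=0$. Divided differences are given by Cauchy integrals, so they are bounded regardless of the gaps. As $H^2$ is an algebra, for small $v$ we get
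\[
\det[h_r(z_j)]=\Delta(z)e^{\rho(z,v)} .
\]
Here $\rho$ takes values in $H^2$, and it is bounded together with its first derivatives in $z$ and $v$.

The sign of $\prod_j\sigma_j^{m-j}\cdot\Delta(\sigma\kappa)$ does not depend on $\sigma$. Expanding \eqref{e:crum}, we therefore obtain
\begin{equation}\label{e:U}
\begin{gathered}
U=v-2\Big(\log\sum_\sigma e^{\omega_\sigma}\Big)'',\\
\omega_\sigma=\log|\Delta(\sigma\kappa)|+\rho(\sigma\kappa,v)+\sum_j\log e_{j,\sigma_j}.
\end{gathered}
\end{equation}

\emph{Step 2: differentiating the formula.} For each $x$, let $\langle\cdot\rangle$ and $\Cov$ refer to the probability measure on $\{\pm1\}^m$ with weights $e^{\omega_\sigma(x)}$. Then
\[
U=v-2\langle Y\rangle,\qquad Y=\omega''+(\omega'-\langle\omega'\rangle)^2 .
\]
We have $\|\omega_\sigma'\|_{L^\infty}+\|\omega_\sigma''\|\lesssim1$ and $\|U\|^2=\|v\|^2+\frac{16}3\sum\kappa_j^3\lesssim1$. Hence $\langle|Y|\rangle$ is bounded in $L^2$, and $\max_\sigma|Y|$ is bounded in $L^2+L^\infty$.

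Move $(\kappa,v)$ along the segment to $(\wt\kappa,\wt v)$ with $c$ fixed, and put $a=|\dot\kappa|+\|\dot v\|$. Then
\begin{equation}\label{e:Udot}
\dot U=\dot v-2\langle\dot\omega''\rangle-4\Cov(\dot\omega',\omega')-2\Cov(\dot\omega,Y).
\end{equation}
From \eqref{e:U},
\[
\dot\omega_\sigma'=\sum_j\sigma_j\dot\kappa_j+O_{H^1}(a),\qquad
\dot\omega_\sigma=\sum_j\xi_j+O_{L^\infty}\big(a+\eta^{-1}|\dot\kappa|\big).
\]
Here $\xi_j$ depends on $\sigma$ only through $\sigma_j$, and $|\xi_j|\lesssim a|x-c_j|$.

Let $\pi_j(x)$ be the probability of the less likely value of $\sigma_j$. If $X$ depends only on $\sigma_j$, then $|\Cov(X,Z)|\le4\pi_j\max|X|\max|Z|$ for every $Z$. Flipping $\sigma_j$ changes $|\Delta|e^\rho$ by a factor $O(\eta^{-m})$, while $(\log e_{j,+}-\log e_{j,-})'\ge b$. Hence
\[
\pi_j\lesssim\min\big\{1,\eta^{-m}e^{-b|x-c_j|}\big\},\qquad\big\|(1+|x-c_j|)\pi_j\big\|_{L^2\cap L^\infty}\lesssim L .
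\]
So the terms $\sigma_j\dot\kappa_j$ and $\xi_j$ contribute $O(La)$ to the $L^2$ norm of \eqref{e:Udot}. The $O_{H^1}$ term contributes $O(a)$. By the bound on $\langle|Y|\rangle$, the $O_{L^\infty}$ term contributes $O(a+\eta^{-1}|\dot\kappa|)$. Since $L\lesssim\eta^{-1}$, integrating along the segment completes the proof.
\end{proof}

We remove the comparability assumption by treating one scale at a time.

\begin{prop}\label{p:min}
Let $\beta_1>\dots>\beta_n>0$ have relative gaps at least $\eta$. Let $u\in L^2$ satisfy $\kappa_j(u)\le C_1\beta_j$ for $j\le n$, where $C_1\ge1$. Put $R=\sum_{j\le n}\beta_j^{3/2}\theta_j$, with $\theta_j$ as in \eqref{e:theta}. Then
\[
d(u,\Q_\beta)\lesssim_{n,C_1}L^n\big(\sqrt{D_n(u)}+R\big).
\]
If $\beta_n\ge b_*\beta_1$, the right side may be replaced by $L\sqrt{D_n(u)}+R$.
\end{prop}

\begin{proof}
We induct on $n$; for $n=0$ the first bound reads $\|u\|\lesssim\|u\|$. We may assume that $\beta_1=1$ and, after enlarging $C_1$, that $u\in\schwar$. Since $d(u,\Q_\beta)\lesssim1+\sqrt{D_n(u)}$, we may also assume that $\sqrt{D_n(u)}+R$ is smaller than any given constant.

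Choose $1=b_1>b_2>\dots>b_{n+1}>0$ successively, with $b_2\le b_*$ and
\[
\tfrac{16}3nC_1^3b_{m+1}^3\le\tfrac12\eps_1(m,b_m/2)^2 .
\]
Let $m\ge1$ be the least index with $\beta_{m+1}<b_{m+1}$. Then $\beta_m\ge b_m$, and $m=n$ if $\beta_n\ge b_*$.

As $R$ is small, we have $\theta_j\le\frac14$ and $|\kappa_j-\beta_j|\lesssim\eta R$ for $j\le m$. So Lemma~\ref{l:lift}, with $b=b_m/2$, applies to both $(\kappa_1,\dots,\kappa_m)$ and $(\beta_1,\dots,\beta_m)$. Put $v=u_{[m]}$ and $\beta'=(\beta_{m+1},\dots,\beta_n)$. By the choice of $b_{m+1}$, the function $v$ and all elements of $\Q_{\beta'}$ have norm at most $\eps_1$. The lemma gives
\[
d(u,\Q_\beta)\lesssim L\,d(v,\Q_{\beta'})+R .
\]
If $m=n$, then $d(v,\Q_{\beta'})=\|v\|=\sqrt{D_n(u)}$. Otherwise, apply the inductive hypothesis to $v$, noting that $D_{n-m}(v)=D_n(u)$.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

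Scale so that $\beta_1=1$, and let $u\in\con$. Then $\|u\|\lesssim1$ and $\Pi\le1$. Propositions~\ref{p:mom}(a) and~\ref{p:family} give
\begin{equation}\label{e:L2a}
\Pi\,d(u,\Q_{\le n})^2\lesssim\delta(u).
\end{equation}
Next we combine Propositions~\ref{p:mom} and~\ref{p:min}, using $\theta_j^2\le\theta_j$. They bound $\Pi\,d(u,\Q_\beta)^2$ by a multiple of $(L^2+\eta^{-n})\delta(u)$ if $\beta_n\ge b_*$, and by a multiple of $L^{2n}\eta^{1-n}\delta(u)$ otherwise. In both cases,
\begin{equation}\label{e:L2b}
\Pi\,\eta^n\,d(u,\Q_\beta)^2\lesssim\delta(u).
\end{equation}
It remains to pass from $L^2$ to $H^n$. We write $\|h\|_{H^n}^2=\|h\|^2+\|h^{(n)}\|^2$.

\begin{lem}\label{l:garding}
If $Q\in\Q_{\le n}$ has $\|Q\|\lesssim1$ and $h=u-Q$, then $\|h\|_{H^n}^2\approx\delta(u)+\|h\|^2$.
\end{lem}

\begin{proof}
Put $\gamma_j=\kappa_j(Q)$ and $p=\prod_{j\le n}(\lambda+\gamma_j^2)$. Since $\nabla\Lambda_p(Q)=0$,
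\[
4^{n+1}\big[\Lambda_p(u)-\Lambda_p(Q)\big]=\tfrac12\|h^{(n)}\|^2+\mathcal E .
\]
Here $\mathcal E$ is a sum of terms $\int a(x)h^{(\alpha_1)}\cdots h^{(\alpha_r)}dx$ with $r\ge2$, $|a|\lesssim1$ and $\alpha_i\le n-1$. By Proposition~\ref{p:en}(i), $\sum\alpha_i\le2n+4-2\max\{r,3\}$. The Gagliardo--Nirenberg inequality bounds such a term by a multiple of $\|h^{(n)}\|^\vartheta\|h\|^{r-\vartheta}$, where
\[
\vartheta=\tfrac1n\Big(\sum\alpha_i+\tfrac r2-1\Big)<2 .
\]
As $\|h\|\lesssim1$, Young's inequality gives $|\mathcal E|\le\frac14\|h^{(n)}\|^2+C\|h\|^2$.

On the other hand, the constraints and \eqref{e:trace} give
\[
\Lambda_p(u)-\Lambda_p(Q)=4^{-n-1}\delta(u)+\sum_{j\le n}\int_{\gamma_j}^{\beta_j}2s^2p(-s^2)\,ds .
\]
Split each integral at $\kappa_j=\kappa_j(u)$. The piece from $\gamma_j$ to $\kappa_j$ is $O(|\kappa_j^2-\gamma_j^2|^2)=O(\|h\|^2)$. By Proposition~\ref{p:mom}(c) and Lemma~\ref{l:lip}, the other pieces sum to $O(\eps^{1-n}\|h\|^2+\eps\delta(u))$. Take $\eps$ small and compare the two formulas.
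\end{proof}

The lower bound in Theorem~\ref{t:main} follows from \eqref{e:L2a}, \eqref{e:L2b} and Lemma~\ref{l:garding}.

The lemma also gives the upper bound, once we know that large multisolitons can be ignored in $d_n(u,\Q_{\le n})$. Let $Q\in\Q_{\le n}$ have $\gamma=\kappa_1(Q)\ge1$. By scaling, $\|Q\|\lesssim\gamma^{3/2}$ and $\|Q\|_{H^{2n}}\lesssim\gamma^{2n+3/2}$. Since $\|Q\|_{L^\infty}\ge\gamma^2$, the Gagliardo--Nirenberg inequality gives $\|Q^{(n)}\|^2\gtrsim\gamma^{2n+3}$. Moving all derivatives in the cross term onto $Q$, we get
\[
\|u-Q\|_{H^n}^2-\|u\|_{H^n}^2\ge c\gamma^{2n+3}-C\gamma^{2n+3/2}.
\]
For large $\gamma$, then, $Q$ is farther from $u$ than $0$ is. This completes the proof. \qed

\section{Proof of Theorem~\ref{t:sharp}}\label{s:sharp}

Both examples are obtained by adding a little radiation to a multisoliton and adjusting the amplitudes to restore the constraints.

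Fix $0\le\phi\in\schwar$ with $\|\phi\|=1$. For $\eps>0$, the potential $v=\eps\phi$ has no negative eigenvalues, and
\[
\Lambda_p(v)=\tfrac18\eps^2\langle\phi,p(-\partial^2/4)\phi\rangle+O(\eps^3).
\]
A lift $u$ of $v$ with amplitudes $\kappa_1>\dots>\kappa_n>0$ satisfies
\[
\Lambda_p(u)=\Lambda_p(v)+\Phi_p(\kappa),\qquad\Phi_p(\kappa)=\sum_j\int_0^{\kappa_j}2s^2p(-s^2)\,ds .
\]
Thus $u\in\con$ exactly when
\begin{equation}\label{e:solve}
\Phi_p(\kappa)=\Phi_p(\beta)-\Lambda_p(v)\qquad\text{whenever }\deg p<n .
\end{equation}

As in~\cite{KT}, we use symmetric functions as coordinates. Each $\Phi_p$ is a polynomial in the coefficients of $B_\kappa(s)=\prod(\kappa_j-s)$. Its differential at $B$ is
\[
d\Phi_p[\dot B]=-\frac1{2\pi i}\oint2s^2p(-s^2)\frac{\dot B(s)}{B(s)}\,ds,\qquad\deg\dot B<n,
\]
where the contour encloses the roots of $B$.

Suppose that the roots of $B$ are positive, but not necessarily distinct. The polynomials $s^2p(-s^2)$ with $\deg p<n$ span $\R[s]/(B)$, since such a polynomial is divisible by $B$ only if $p=0$. The pairing of $p$ with $\dot B$ is therefore nondegenerate. By the inverse function theorem, \eqref{e:solve} has a solution
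\begin{equation}\label{e:B}
B_\kappa=B_\beta+\eps^2\big(\dot B+o(1)\big)\qquad\text{as }(B_\beta,\eps)\to(B,0).
\end{equation}
Here $\dot B$ is determined by $d\Phi_p[\dot B]=-\frac18\langle\phi,p(-\partial^2/4)\phi\rangle$ for $\deg p<n$. Whenever the roots of $B_\kappa$ are positive and distinct, we obtain $u\in\con$ with $\delta(u)=O(\eps^2)$.

\begin{proof}[Proof of \textup{(i)}]
Take $B=B_\beta$, so that $\kappa=\beta+O(\eps^2)$. For $p=\prod(\lambda+\beta_j^2)$ we have $\Phi_p(\kappa)-\Phi_p(\beta)=O(\eps^4)$. Hence
\[
\delta(u)=2^{2n-1}\eps^2\langle\phi,p(-\partial^2/4)\phi\rangle+O(\eps^3).
\]
Lemma~\ref{l:lip} gives $d(u,\Q_{\le n})^2\ge D_n(u)=\eps^2$. Let $\eps\to0$, and then dilate $\phi$ so that the inner product tends to $p(0)=\Pi$.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Take $B=(1-s)^n$. For $p=(\lambda+1)^{n-1}$ we have $d\Phi_p[\dot B]=2^n\dot B(1)$, so $\dot B(1)<0$.

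Fix real numbers $k_1>\dots>k_n$ and put $g(s)=\prod(k_j-s)$. Since $g$ has a negative local minimum in $(k_n,k_{n-1})$, there is a least $t_*>0$ for which $g+t_*$ has a multiple root. For $0<t<t_*$, the roots $b_1>\dots>b_n$ of $g+t$ are real and simple. Fix $t$ so close to $t_*$ that
\begin{equation}\label{e:double}
\sum_j|g'(b_j)|^{-1}\ge2\sum_j|g'(k_j)|^{-1}.
\end{equation}

For small $\tau>0$, put $\beta_j=1+\tau b_j$ and $\eps^2=t\tau^n/|\dot B(1)|$. By \eqref{e:B}, $\tau^{-n}B_\kappa(1+\tau s)\to g(s)$. So the roots of $B_\kappa$ are real and simple, and $\kappa_j=1+\tau k_j+o(\tau)$.

Take $u=U(\kappa,0,v)\in\con$. Then $\delta(u)\lesssim\tau^n$ and $\Pi\approx\|u\|\approx1$. Moreover, $\eta\approx\tau$ depends continuously on $\tau$, so it takes all small values. Lemma~\ref{l:lift} gives $\|u-U(\kappa,0,0)\|\to0$ as $\tau\to0$. It remains to show that $U(\kappa,0,0)$ stays away from $\Q_\beta$. We will see that it is a shorter train of solitons than any element of $\Q_\beta$.

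Let $\gamma$ be $\beta$ or $\kappa$. By \eqref{e:U}, $-\frac12U(\gamma,c,0)$ is the variance of $\sum\sigma_j\gamma_j$ for the weights
\[
|\Delta(\sigma\gamma)|\exp\sum_j\sigma_j\gamma_j(x-c_j).
\]
Let $Z_l$ be the total weight at $x=0$ of those $\sigma$ with exactly $l$ plus signs. Up to a factor independent of $l$, it is comparable to $\tau^{\binom l2+\binom{n-l}2}$ times the product of the $l$ largest of the numbers $e^{-2\gamma_jc_j}$. Hence $Z_{l-1}Z_{l+1}\lesssim\tau^2Z_l^2$. The points $x_l=\frac12\log(Z_{l-1}/Z_l)$ therefore satisfy
\[
x_{l+1}-x_l\ge\log(1/\tau)-O(1).
\]

It follows that the coefficients of $\sum Z_le^{2lx}$ and of $Z_0\prod(1+e^{2(x-x_l)})$ agree up to factors $1+O(\tau^2)$. For $|x|\le\tau^{-1/2}$, replacing $\gamma_jx$ by $x$ changes the weights by factors $1+O(\tau^{1/2})$. So, uniformly in $c$,
\begin{equation}\label{e:train}
U(\gamma,c,0)=-2\sum_{l=1}^n\sech^2(x-x_l)+O(\tau^{1/2})\qquad\text{for }|x|\le\tau^{-1/2}.
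\end{equation}

Put $\Theta_j=\prod_{i\ne j}(\gamma_i+\gamma_j)/|\gamma_i-\gamma_j|$. By Cauchy--Schwarz,
\[
e^{2(x_n-x_1)}=\frac{Z_1}{Z_0}\cdot\frac{Z_{n-1}}{Z_n}=\Big(\sum_j\Theta_je^{-2\gamma_jc_j}\Big)\Big(\sum_j\Theta_je^{2\gamma_jc_j}\Big)\ge\Big(\sum_j\Theta_j\Big)^2,
\]
with equality for $c=0$. As $\tau\to0$, the quantity $(\tau/2)^{n-1}\Theta_j$ tends to $|g'(b_j)|^{-1}$ for $\gamma=\beta$, and to $|g'(k_j)|^{-1}$ for $\gamma=\kappa$. By \eqref{e:double}, the length $x_n-x_1$ of every $U(\beta,c,0)$ exceeds that of $U(\kappa,0,0)$ by at least $\log2-o(1)$.

Suppose that $\|U(\beta,c,0)-U(\kappa,0,0)\|\to0$ along a sequence $\tau\to0$, with $c=c(\tau)$. These functions are bounded in $H^1$, so their difference tends to zero uniformly. The $n$ centers of $U(\kappa,0,0)$ are $O(\log(1/\tau))$. By \eqref{e:train}, each of them is within $o(1)$ of one of the $n$ centers of $U(\beta,c,0)$. The two lengths then differ by $o(1)$, which is a contradiction.
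\end{proof}

\end{document}
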